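\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\n}{\mathbf n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\X}{\mathcal X}
\newcommand{\ve}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Lipschitz solutions for non-Fourier diffusion]{Lipschitz solutions for non-Fourier diffusion:\\ the exact class of initial data and of phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

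\begin{abstract}
For forward-backward diffusion with a radial flux of non-Fourier type, Kim and Yan constructed Lipschitz solutions from $C^{2+\alpha}$ initial data. We give, in every dimension, a necessary and sufficient condition on the datum for a Lipschitz solution to exist, and we find the best bound for its time derivative. Whenever one solution exists, there are uncountably many global ones. In dimensions $n\ge2$ we also determine the finite unions of intervals to which $|Du|$ can be confined for all smooth data. A single value in the non-Fourier range is enough.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the initial-boundary value problem
\begin{equation}\label{P}
\begin{cases} u_t=\dv A(Du)&\mbox{in }\Omega_T=\Omega\times(0,T),\\
A(Du)\cdot\n=0&\mbox{on }\partial\Omega\times(0,T),\\
u=u_0&\mbox{on }\Omega\times\{0\},
\end{cases}
\qquad A(p)=\sigma(|p|)\frac p{|p|}.
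\end{equation}
Here $\Omega\subset\R^n$, $n\ge1$, is a bounded domain of class $C^{1+\alpha}$, $0<\alpha<1$, with outer normal $\n$. We write ``$\dv\beta=f$, $\beta\cdot\n=0$'' when $\int_\Omega\beta\cdot Dw=-\int_\Omega fw$ for all $w\in H^1(\Omega)$. A \emph{Lipschitz solution} is a function $u\in W^{1,\infty}(\Omega_T)$ with $u(\cdot,0)=u_0$ that satisfies the first two lines of \eqref{P} in this sense for a.e.\ $t$. This is equivalent to the definition in \cite{KY3}. The solution is \emph{global} if $T=\infty$.

The profiles considered here are negative near the origin, so Fourier's inequality $A(p)\cdot p\ge0$ fails. We use a slightly weakened form of the hypothesis of \cite{KY3}.

\medskip
\textbf{Hypothesis (NF):}
\begin{itemize}
\item[(i)] $\sigma\in C([0,\infty))$, and there are $0<s_-<s_0$ such that $\sigma(0)=\sigma(s_0)=0$, $\sigma$ decreases strictly on $[0,s_-]$, and $\sigma$ increases strictly on $[s_-,\infty)$.
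\item[(ii)] $\sigma\in C^{1+\alpha}_{loc}(s_0,\infty)$ with $\sigma'>0$ there, and $\sigma'$ lies between two positive constants on $(2s_0,\infty)$.
\end{itemize}
Put $r_+=-\sigma(s_-)$. For $0\le r\le r_+$ define $s^1_-(r)\le s_-\le s^2_-(r)\le s_0\le s_+(r)$ by $\sigma(s_+(r))=r$ and $\sigma(s_-^i(r))=-r$.
\medskip

The construction of exact solutions to forward-backward equations goes back to H\"ollig \cite{Ho}. Zhang \cite{Zh} introduced differential inclusions for this purpose in one dimension, and Kim and Yan \cite{KY1,KY2} extended the method to all dimensions. For non-Fourier profiles they proved the following \cite[Theorem 1.1]{KY3}. Let $\partial\Omega$ and $u_0$ be of class $C^{2+\alpha}$, with $u_0$ non-constant and $Du_0\cdot\n=0$, and let $0<r<r_+$. Then there are infinitely many Lipschitz solutions with
\[
|Du|\in\{0\}\cup[s^2_-(r),\infty)\ \ (\textbf{Type I}),\qquad
|Du|\in[0,s^1_-(r)]\cup[s_0,\infty)\ \ (\textbf{Type II}),
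\]
and these are classical in an open set outside which $|Du|\le s_+(r)$. (Their other conditions on $u_0$ and $r$ hold automatically, since $Du_0$ vanishes at a maximum point of $u_0$.) Large time behavior for $n=1$ is studied in \cite{KY4}, again for $C^{2+\alpha}$ data. General fluxes and systems are treated in \cite{Ya,GKY}, where a $C^1$ subsolution with values in a suitable open set is assumed to be given. All these results give sufficient conditions. We ask exactly which data, and which restrictions on $|Du|$, allow a Lipschitz solution.

For a closed set $Z\subset[0,\infty)$, a \emph{$Z$-solution} is a Lipschitz solution with $|Du|\in Z$ a.e. Put
\[
r_Z=\max_{Z\cup\{0\}}(-\sigma),\qquad s_Z=s_+(r_Z).
\]

\begin{defn}
The set $Z$ is \emph{mixing} if $[b,\infty)\subset Z$ for some $b<s_Z$. When $n=1$ we also require $[s^2_-(r_Z),\infty)\subset Z$.
\end{defn}

A mixing set has $r_Z>0$. The sets $[0,\infty)$ and $[s_-^2(r),\infty)$, $0<r\le r_+$, are mixing in every dimension. If $n\ge2$, so are $[0,s^1_-(r)]\cup[s_0,\infty)$ and
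\begin{equation}\label{one}
Z=\{a\}\cup[b,\infty),\qquad 0<a<s_0\le b,\quad \sigma(b)<-\sigma(a).
\end{equation}

For mixing $Z$, split the graph of $A$ over $Z$ into
\[
K_Z=\{(p,A(p)):|p|\in Z,\ |p|\le s_Z\},\qquad E_Z=\{(p,A(p)):|p|\ge s_Z\}.
\]
Let $Y=(-\frac12,\frac12)^n$. Let $\cT$ be the set of fields $\zeta=(D\varphi,\psi)$ with $\varphi\in C_c^\infty(Y)$, $\psi\in C_c^\infty(Y;\R^n)$ and $\dv\psi=0$. The \emph{div-curl hull} of $K_Z$ is the compact set
\[
H_Z=\Big\{z\in\R^{2n}:\inf_{\zeta\in\cT}\int_Y\dist^2(z+\zeta,K_Z)\,dy=0\Big\}.
\]
For $u_0\in W^{1,\infty}(\Omega)$ define, with $\inf\emptyset=\infty$,
\[
M_Z(u_0)=\inf\big\{\|\dv\beta\|_{L^\infty(\Omega)}:\ \beta\cdot\n=0,\ (Du_0,\beta)\in H_Z\cup E_Z\mbox{ a.e.}\big\}.
\]

Our main result is the following. The choice $Z=[0,\infty)$ puts no restriction on $|Du|$, and so describes the initial data of all Lipschitz solutions.

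\begin{thm}\label{main}
Let $Z$ be mixing and $u_0\in W^{1,\infty}(\Omega)$. The following are equivalent.
\begin{itemize}
\item[(a)] Problem \eqref{P} has a $Z$-solution for some $T>0$.
\item[(b)] $M_Z(u_0)<\infty$.
\item[(c)] Problem \eqref{P} has uncountably many global $Z$-solutions.
\end{itemize}
Every $Z$-solution satisfies $\|u_t\|_{L^\infty}\ge M_Z(u_0)$. Conversely, for each $M>M_Z(u_0)$ there are an open set $\cO\subset\Omega_\infty$ and uncountably many global $Z$-solutions with $\|u_t\|_{L^\infty}\le M$ that coincide in $\cO$ and satisfy
\begin{equation}\label{classical}
\begin{cases}
u\in C^{2+\alpha,1+\alpha/2}_{loc}(\cO),\quad |Du|>s_Z\mbox{ in }\cO,\quad |Du|\le s_Z\mbox{ a.e.\ outside }\cO,\\
(x,0)\in\partial\cO\ \mbox{ if $u_0$ is differentiable at $x\in\Omega$ and }|Du_0(x)|>s_Z.
\end{cases}
\end{equation}
\end{thm}

In many cases condition (b) can be decided at once.

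\begin{cor}\label{cor}
Let $Z$ be mixing.
\begin{itemize}
\item[(i)] Condition \emph{(b)} holds for all $u_0\in W^{2,\infty}(\Omega)$ with $Du_0\cdot\n=0$. If moreover $\partial\Omega$ and $u_0$ are of class $C^{2+\alpha}$, then uncountably many global $Z$-solutions satisfy \eqref{classical} and agree in $\cO$ with a function that belongs to $C^{2+\alpha,1+\alpha/2}(\bar\Omega_T)$ for all $T<\infty$.
\item[(ii)] It holds, with $M_Z(u_0)=0$, for all Lipschitz $u_0$ with $|Du_0|\le\max(Z\cap[0,s_0])$. No boundary condition on $u_0$ is needed.
\item[(iii)] For each $\gamma\in(0,1)$ it fails for some $u_0\in C_c^{1+\gamma}(\Omega)$.
\item[(iv)] For $n=1$ and $Z=[0,\infty)$, it holds if and only if some Lipschitz function $\beta$ vanishing on $\partial\Omega$ satisfies
\[
\min_{p\ge u_0'(x)}A(p)\le\beta(x)\le\max_{p\le u_0'(x)}A(p)\quad\mbox{for a.e. }x.
\]
\end{itemize}
\end{cor}

The assumption on $Z$ is also sharp.

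\begin{thm}\label{phases}
Let $n\ge2$, and let $Z\subset[0,\infty)$ be closed with finitely many components. Then every $u_0\in C_c^\infty(\Omega)$ has a $Z$-solution on some time interval if and only if $Z$ is mixing.
\end{thm}

Thus, even for smooth data, the value $0$ can be removed from \textbf{Type I}, and the endpoint $r=r_+$ is allowed. For $n\ge2$ the non-Fourier interval in either type can be shrunk to a point, as in \eqref{one}, and equality in the last condition of \eqref{one} is not allowed. The one case of \cite[Theorem 1.1]{KY3} that we do not improve is \textbf{Type II} with $n=1$.

From \cite{Zh,KY1,KY3} we take the plan of solving a modified parabolic problem and then applying Baire's theorem. A single modified flux cannot serve all the data in (b). We prove that a maximal monotone graph lying in $H_Z\cup E_Z$ passes through every point of that set. Each $x\in\Omega$ receives its own graph, which is moved into the interior of the hull as time increases. An estimate of order $\ve^{3/2}$ for the room available in the hull keeps $u_t$ bounded during this motion.

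Section \ref{sec:tools} collects the analytic tools, and Section \ref{sec:geom} studies the hull. Section \ref{sec:flux} introduces the modified fluxes and proves a relaxation theorem. The subsolution and the admissible set are built in Section \ref{sec:sub}. The results above are proved in Section \ref{sec:final}, and Section \ref{sec:rem} states what is left open.

\section{Monotone graphs and some useful estimates}\label{sec:tools}

Except in Subsection \ref{sec:non}, $Z$ is a fixed mixing set, and we write $K,E,H$ for $K_Z,E_Z,H_Z$. Replacing $u$ by $u(x,s_Zt/r_Z)/s_Z$ and $\sigma$ by $\sigma(s_Z\,\cdot)/r_Z$, we assume
\[
s_Z=r_Z=1.
\]
Let $a$ be the largest point of $Z$ with $\sigma(a)=-1$. Fix $b\in(s_0,1)$ with $[b,\infty)\subset Z$. The letters $e,e',\nu$ denote unit vectors.

\subsection{Monotone graphs}
Following Minty \cite{Mi} we describe monotone graphs by contractions. See \cite{FMT} for the use of this device with graphs depending on $x$. For $z=(p,\beta)\in\R^{2n}$ put
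\[
\xi=\tfrac12(p+\beta),\qquad\omega=\tfrac12(p-\beta),\qquad Q(z)=p\cdot\beta=|\xi|^2-|\omega|^2,
\]
\[
\D=\{z:|\xi|+|\omega|\le1\},\qquad \D(s,r)=\{(sp,r\beta):(p,\beta)\in\D\}.
\]
The set $\D$ is convex, contains the unit ball, and lies in $\{|p|,|\beta|\le1\}$. It is mapped into itself when $p$ or $\beta$ is multiplied by a number in $[-1,1]$. It contains $(se,re)$ for $|s|,|r|\le1$, so $K\subset\D$. Since $Q((e,e)-z)=|e-\xi|^2-|\omega|^2\ge0$ on $\D$, expanding the product gives
\begin{equation}\label{outer}
Q((se,re)-z)\ge(s-1)(r-1)\qquad(z\in\D,\ s,r\ge1).
\end{equation}

Let $\cN$ be the set of $1$-Lipschitz maps $N:\R^n\to\R^n$ that vanish for $|\xi|\ge1$. It is convex, and compact in the supremum norm $\|\cdot\|$. Hence a measurable $\cN$-valued function on a bounded set is approximated in $L^q$, $q<\infty$, by its mollifications, which are Lipschitz and $\cN$-valued. Put
\[
\Gamma(N)=\{(\xi+N(\xi),\xi-N(\xi)):|\xi|\le1\}\subset\D.
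\]
For $\lambda>0$ and a Lipschitz function $\hat\sigma:[\lambda,\infty)\to(0,\infty)$, put
\[
\Gamma(N,\hat\sigma)=\{(\lambda p,\hat\sigma(\lambda)\beta):(p,\beta)\in\Gamma(N)\}\cup\{(se,\hat\sigma(s)e):s\ge\lambda,\ |e|=1\}.
\]

\begin{lem}\label{graph}
Let $0<\eta<1\le L$. Suppose $\operatorname{Lip}N\le1-\eta$, $\eta\le\hat\sigma'\le L$, and $\lambda,\hat\sigma(\lambda)\in[1/L,L]$. Then $\Gamma=\Gamma(N,\hat\sigma)$ is the graph of a map $\cA:\R^n\to\R^n$, and with $\delta=c(L)\eta$,
\begin{equation}\label{mono}
Q(z-z')\ge\delta|z-z'|^2-\delta^{-1}\dist^2(z',\Gamma)\qquad(z\in\Gamma,\ z'\in\R^{2n}).
\end{equation}
\end{lem}

\begin{proof}
The map $\mathrm{id}+N$ is a bi-Lipschitz bijection of the closed unit ball that fixes the sphere. So $\cA$ is well defined and Lipschitz. Two points of $\Gamma(N)$ satisfy $Q(z-z')\ge\eta|\xi-\xi'|^2\ge\frac\eta4|z-z'|^2$. For $|p|>\lambda$ the matrix $D\cA$ is symmetric, with eigenvalues $\hat\sigma'(|p|)$ and $\hat\sigma(|p|)/|p|$. Thus $h\cdot D\cA\,h\ge4\delta(|h|^2+|D\cA\,h|^2)$ a.e., with $\delta=c(L)\eta\le\frac14$. This condition is convex in $D\cA$, so integration along segments gives $Q(z-z'')\ge4\delta|z-z''|^2$ on $\Gamma$.

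Let $z''\in\Gamma$ be nearest to $z'$, at distance $d$. Then $Q(z-z')\ge4\delta|z-z''|^2-|z-z''|d-d^2/2$, and \eqref{mono} follows from Young's inequality.
\end{proof}

In particular $\cA$ is strongly monotone and $\delta^{-1}$-Lipschitz. Two such maps differ by at most $1+\delta^{-1}$ times the Hausdorff distance of their graphs.

\subsection{Regular fluxes}
Call $\cA(x,t,p)$ \emph{regular} if it is Lipschitz in all variables and strongly monotone in $p$. We use the following classical facts about such fluxes.

The parabolic problem with zero normal flux, its resolvent problem, and the periodic cell problem have weak solutions, and the parabolic problem obeys the comparison principle \cite{Li}.

If $\dv\cA(x,Du)=f\in L^\infty$, then the difference quotients of $u$ solve linear uniformly elliptic equations whose right side is the divergence of a bounded field. By the De Giorgi--Nash theorem \cite[Chapter 8]{GT}, $Du$ is locally H\"older continuous, with bounds in terms of the constants of $\cA$, $\|f\|_{L^\infty}$ and $\|Du\|_{L^2}$.

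If $\cA=\cA(p)$ and $f=0$, each $\partial_eu$ solves a homogeneous equation of this kind. It then obeys the strong maximum principle, and the mean square oscillation of $Du$ on concentric balls decays like a power of the ratio of the radii.

\begin{lem}\label{cell}
Let $\cA(y,p)$ be regular, periodic in $y$, and independent of $y$ for $|p|>R$. Let $|\bar p|\le R$, and let $\varphi$ be a periodic solution of $\dv\cA(y,\bar p+D\varphi)=0$. Then $|\bar p+D\varphi|\le R$.
\end{lem}

\begin{proof}
Otherwise some continuous function $v=e\cdot(\bar p+D\varphi)$ has a maximum larger than $R$. The strong maximum principle applies near each maximum point, so $v$ is constant. But its mean is $e\cdot\bar p\le R$.
\end{proof}

\subsection{A gradient bound}
The next estimate uses the structure of the flux only for large gradients. The idea is that of Chipot and Evans \cite{CE}.

\begin{lem}\label{lip}
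Let $u\in H^1(\Omega)$, $\dv\beta=f$, $\beta\cdot\n=0$ and $|f|\le M$. Suppose $\beta=A(Du)$ where $|Du|>1$, and $|\beta|\le1$ elsewhere. Then $|Du|\le C(\Omega,\sigma,M)$ a.e.
\end{lem}

\begin{proof}
1. Testing with $u$ minus its mean bounds $\|Du\|_{L^2}$. Let $\tilde A(p)=p$ for $|p|\le1$ and $\tilde A=A$ elsewhere. This is a regular flux. Fix $x_0\in\Omega$ and a small $\rho_0>0$ independent of $x_0$, and write $B_\rho=B_\rho(x_0)$.

If $B_{\rho_0}\not\subset\Omega$, take coordinates centered at a nearest boundary point, so that $x_0'=0$ and locally $\Omega=\{x_n>h(x')\}$ with $|Dh(x')|\le C|x'|^\alpha$. With $R(x)=(x',2h(x')-x_n)$, extend $u,f,\beta$ by $u\circ R$, $f\circ R$, $DR\,(\beta\circ R)$. Testing with $w+w\circ R$ shows that $\dv\beta=f$ in $B_{\rho_0}$. On $B_\rho$, the matrix $DR$ is within $C\rho^\alpha$ of an orthogonal reflection, which commutes with $\tilde A$. So in all cases
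\[
|\beta-\tilde A(Du)|\le C\mathbf 1_{\{|Du|\le2\}}+C\rho^\alpha|Du|\quad\mbox{in }B_\rho,\ \rho\le\rho_0.
\]

2. Let $\rho_k=\theta^k\rho_0$. Let $\mu_k$ be the modulus of the mean of $Du$ on $B_{\rho_k}$, and let $X_k$ be the root mean square deviation of $Du$ from that mean. Solve $\dv\tilde A(Dv)=0$ with $v-u\in H_0^1(B_{\rho_k})$. Then
\[
\|Du-Dv\|_{L^2(B_{\rho_k})}\le C\big\||\beta-\tilde A(Du)|+\rho_kM\big\|_{L^2(B_{\rho_k})}.
\]
Use the decay of the oscillation of $Dv$, and Chebyshev's inequality for the set $\{|Du|\le2\}$. For a suitable $\theta$ and all small $\rho_0$ we get
\[
X_{k+1}\le\tfrac14X_k+C_1\min\Big\{1,\frac{X_k}{(\mu_k-2)_+}\Big\}+C_1\rho_k^\alpha(1+\mu_k),\qquad \mu_{k+1}\le\mu_k+C_1X_k.
\]
Here $C_1$ is independent of $\rho_0$, and the minimum is read as $1$ if $\mu_k\le2$.

3. Fix $\rho_0$ with $\gamma:=C_1\sum\rho_k^\alpha\le1/(10C_1)$. Then $X_0,\mu_0\le C$. Let $S=1+\max_{k\le l}\mu_k$. For $k\le l$ we have $X_{k+1}\le X_0+2C_1+\gamma S$, and also $X_{k+1}\le\frac12X_k+C_1\rho_k^\alpha S$ if $\mu_k\ge2+4C_1$. Given $j\le l$, let $i\le j$ be the last index with $\mu_i<2+4C_1$, or $i=0$ if there is none. Then $\sum_{k=i+1}^jX_k\le2X_{i+1}+2\gamma S$, so
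\[
\mu_j\le\mu_i+C_1(X_i+2X_{i+1}+2\gamma S)\le C+S/2.
\]
Hence $S\le C$ for every $l$, which bounds $Du$ at its Lebesgue points.
\end{proof}

\subsection{A bound for time differences}
From now on $q=12(n+2)$. The small power of $\delta$ in the next lemma is essential.

\begin{lem}\label{time}
Let $I$ be an interval of length at most $1$, and let $0<\delta\le1$. Let $v\in L^2(I;H^1(\Omega))$ and $B\in L^2(\Omega\times I;\R^n)$ satisfy
\[
v_t=\dv B,\qquad B\cdot\n=0,\qquad B\cdot Dv\ge\delta|Dv|^2-F^2.
\]
If $|v|\le M$ at the initial time, then $|v|\le M+C(\Omega)\delta^{-1/12}\|F\|_{L^q(\Omega\times I)}$.
\end{lem}

\begin{proof}
Let $\gamma=\|F\|_{L^q}$ and $\mu(k)=|\{v>k\}|$. For $k\ge M$, testing with $(v-k)_+$ gives
\[
\sup_t\int(v-k)_+^2+\delta\iint|D(v-k)_+|^2\le C\gamma^2\mu(k)^{1-2/q}.
\]
By the parabolic Sobolev inequality, $(h-k)^2\mu(h)^{\frac n{n+2}}\le C\delta^{-1}\gamma^2\mu(k)^{\frac{n+1}{n+2}}$ for $h>k$. De Giorgi's iteration yields
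\begin{equation}\label{DG}
v\le k+C\delta^{-1/2}\gamma\,\mu(k)^{6/q}\qquad(k\ge M).
\end{equation}
In particular $w=(v-M)_+$ is bounded. Testing with $w^{q-1}$ and discarding the term with $\delta$ gives $\sup_t\int w^q\le C\iint F^2w^{q-2}$. Hence $\|w\|_{L^q}\le C\gamma$. For $k=M+\delta^{-1/12}\gamma$ we obtain $\mu(k)\le C\delta^{q/12}$, and \eqref{DG} gives $v\le k+C\gamma$. The same argument applies to $-v$.
\end{proof}

\subsection{Right inverse of the divergence}
On a cube $P$, for $1<s<\infty$, Bogovski\u\i's operator $\cR$ \cite{Bo} is a bounded linear map from the functions of mean zero in $L^s(P)$ to $W_0^{1,s}(P;\R^n)$, with $\dv\cR f=f$.

\section{Geometry of the hull}\label{sec:geom}

\subsection{Elementary properties}
A segment $[z,z']$ is \emph{null} if $Q(z-z')=0$. A \emph{horizontal section} of a set is obtained by fixing $\beta$, and a \emph{vertical section} by fixing $p$. Let $U$ be the interior of $H$. Parts (i)--(iii) below are standard; compare \cite{FM}.

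\begin{lem}\label{hull}
\begin{itemize}
\item[(i)] $H$ is compact, $K\subset H\subset\D$, and $H$ is invariant under $(p,\beta)\mapsto(Rp,R\beta)$ for $R\in O(n)$.
\item[(ii)] Let $L(p,\beta)=(\lambda p,\mu\beta)+z_0$ with $\lambda,\mu>0$. If $LK\subset H$, then $LH\subset H$.
\item[(iii)] $H$ contains each null segment with endpoints in $H$. In particular its horizontal and vertical sections are convex.
\item[(iv)] If $s,r>0$ and $(\pm se,re)\in H$, then $\D(s,r)\subset H$.
\item[(v)] $(se,e)\in H$ for $-a\le s\le1$, and $\D(a,1)\subset H$. For $0<t\le1$, the map $(p,\beta)\mapsto(tp,\beta)$ sends $H$ into $H$ and $U$ into $U$.
\end{itemize}
If $n=1$ and $g:[-1,1]\to[a,1]$ is the inverse of $\sigma|_{[a,1]}$, then
\begin{equation}\label{1D}
H=\{(p,\beta):|\beta|\le1,\ -g(-\beta)\le p\le g(\beta)\}.
\end{equation}
\end{lem}

\begin{proof}
Let $W(z)$ be the infimum in the definition of $H$. Then $\sqrt W$ is $1$-Lipschitz, and $\sqrt W\ge\dist(\cdot,\D)$ by Jensen's inequality. By scaling and covering, $Y$ may be replaced by a rotated cube. This gives (i).

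Inserting nearly optimal fields in small cubes on which $\zeta$ is nearly constant, we get
\[
W(z)\le\int_YW(z+\zeta)\le\int_Y\dist^2(z+\zeta,H)\qquad(\zeta\in\cT).
\]
So $H$ is its own hull. Since the hull of $LK$ is $LH$, (ii) follows.

If $n\ge2$, a null segment has direction $(t\nu,\gamma)$ with $\gamma\perp\nu$. Let $w=j^{-1}\chi(y)h(j\nu\cdot y)$, where $\chi$ is a cutoff and $h$ is periodic. For $j$ large and suitable $\chi,h$, the fields $(tDw,(\gamma\otimes\nu-\nu\otimes\gamma)Dw)\in\cT$ show that the segment lies in the hull of its endpoints. If $n=1$, then $\psi=0$ for all test fields, so $H$ arises by taking the convex hull of each horizontal section of $K$. This gives \eqref{1D}, and (iii) holds because $g$ increases.

The segments from $(se,re)$ to $(-se',re')$ are null, and they fill $\partial\D(s,r)$. Taking horizontal chords gives (iv). Finally $(-ae,e)$ and $(e,e)$ belong to $K$, which gives the first two claims of (v). In particular $(0,\beta)\in H$ for $|\beta|\le1$, and the last claim follows from (iii).
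\end{proof}

\subsection{Monotone graphs inside the hull}
Let $\cM=\{N\in\cN:\Gamma(N)\subset H\}$. This is a closed subset of $\cN$.

\begin{thm}\label{select}
For each $z_0\in H$ there is $N\in\cM$ with $z_0\in\Gamma(N)$.
\end{thm}

\begin{proof}
1. Call a compact set $C\subset H$ \emph{spanning} if it contains the null segments between its points and if, for each open $O\supset C$, the map $e\mapsto(e,e)$ extends to a continuous map of the closed unit ball into $O$. A spanning set contains all points $(e,e)$. By Lemma \ref{hull}, the map $te\mapsto((2t-1)_+e,\min\{2t,1\}e)$ shows that $H$ is spanning.

2. We claim that if $C$ is spanning and $z\in C$, then so is
\[
C_z=\{z'\in C:Q(z'-z)\ge0\}.
\]
The function $Q(\cdot-z)$ is affine on null segments, so the first requirement holds. Let $O\supset C_z$ be open. The compact set $C\cap\{Q(\cdot-z)=0\}$ is star-shaped about $z$. So is its open neighborhood $V$ of a small radius, and we can take $V\subset O$. The open set
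\[
O'=V\cup\big(O\cap\{Q(\cdot-z)>0\}\big)\cup\{Q(\cdot-z)<0\}
\]
contains $C$. Let $\phi$ be an extension with values in $O'$. The closed subsets
\[
P=\{Q(\phi-z)\ge0\},\qquad P'=\{Q(\phi-z)\le0,\ \phi\notin V\}
\]
of the ball are disjoint, and $P$ contains the sphere by \eqref{outer}. Choose a continuous $\chi$ with values in $[0,1]$, equal to $1$ on $P$ and to $0$ on $P'$. The map $z+\chi(\phi-z)$ equals $\phi\in O$ on $P$, and takes values in $V$ elsewhere. This proves the claim.

3. By compactness, the intersection of a chain of spanning sets is spanning. Zorn's lemma gives a minimal spanning subset $C$ of $\{z\in H:Q(z-z_0)\ge0\}$. Then $C=C_z$ for all $z\in C$. This says that on $C$ we have $\omega=N(\xi)$ with $N$ $1$-Lipschitz. The domain of $N$ is the whole closed unit ball: if it missed $\xi_1$, the choice $O=\{\xi\ne\xi_1\}$ would contradict Brouwer's theorem. As $N$ vanishes on the sphere, its extension by zero belongs to $\cM$.

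Let $z_0$ have coordinates $(\xi_0,\omega_0)$. The point $z\in C$ with $\xi=\xi_0$ satisfies $0\le Q(z-z_0)=-|N(\xi_0)-\omega_0|^2$. Hence $z=z_0$.
\end{proof}

The set $\{(z,N)\in H\times\cM:z\in\Gamma(N)\}$ is compact. By the selection theorem of \cite{KR} we can fix a Borel map $z\mapsto N_z\in\cM$ on $H$ with $z\in\Gamma(N_z)$. We extend it to $E\setminus H$ by a constant.

\subsection{The room inside the hull}
Let
\[
T_\ve(p,\beta)=((1-\ve)p,(1-\kappa\ve)\beta),
\]
and let $S_\eta$ be the linear map that keeps $\xi$ and multiplies $\omega$ by $1-\eta$.

\begin{thm}\label{room}
There are $\kappa,c_1,c_2,\ve_0\in(0,\frac12)$ with the following property. For $0<\ve\le\ve_0$ put $m=c_1\ve^{3/2}$, and put $\eta=m/6$ if $n\ge2$ and $\eta=c_2\ve$ if $n=1$. Then
\[
T_\ve(S_\eta z+w)\in U\qquad(z\in H,\ |w|\le2m).
\]
\end{thm}

\begin{proof}
Let first $n\ge2$. It suffices to find $\kappa,c_0>0$ such that, for all small $\ve$,
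\begin{equation}\label{margin}
T_\ve z+w\in H\qquad(z\in K,\ |w|\le c_0\ve^{3/2}).
\end{equation}
Indeed, Lemma \ref{hull}(ii) then extends \eqref{margin} to $z\in H$, and we take $c_1=c_0/3$.

Write $z\in K$ as $(se,re)$ with $0\le r\le1$ and $|s|\le1$. If $r>0$, then $s=s_+(r)$ or $-s_0<s<0$. Put $r_1=(1+\sigma(b))/2$. All estimates below are uniform in $z$.

1. Suppose $r\le r_1$. There is $\rho\in(0,1)$, depending only on $a$ and $r_1$, such that $\D(a,1)$ contains the ball of radius $3\rho$ about $(0,re)$. For $\nu\perp e$ put
\[
\theta=\rho\ve,\qquad e'=e\cos\theta+\nu\sin\theta,\qquad d=\ve^{-1}\big[(\cos\theta-1+\ve)\nu-e\sin\theta\big],
\]
\[
z'=(se',re')\in K,\qquad z_\pm=\big((1-\ve)se,\ re'\pm\rho\ve d\big).
\]
Since $d\perp(1-\ve)e-e'$, we have $Q(z_\pm-z')=0$. Moreover
\[
z'+\ve^{-1}(z_\pm-z')=\big(-s\rho\nu,\ re\pm\rho(\nu-\rho e)\big)+O(\ve)\in\D(a,1).
\]
Hence $z_\pm\in H$. So the vertical section of $H$ at $(1-\ve)se$ contains points
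\[
re+\rho\ve\big[(r\pm1)\nu\mp\rho e\big]+O(\ve^2)\qquad\mbox{for all }\nu\perp e.
\]
The convex hull of the vectors in brackets contains $\rho e$ and the disc $\{y-\rho e:y\perp e,\ |y|\le1\}$. It therefore contains the ball of radius $\rho/3$ about $0$. Thus the section contains the ball of radius $\rho^2\ve/4$ about $re$.

Use this with $\ve/2$ in place of $\ve$. If $|\beta-re|\le\rho^2\ve/8$, the horizontal section at $\beta$ contains $(1-\ve/2)se$ and the ball of radius $\rho$ about $0$. As $1-\ve\le(1-\ve/2)^2$, it contains the ball of radius $\rho\ve/2$ about $(1-\ve)se$. This gives \eqref{margin} if $\kappa\le\rho^2/16$.

2. Suppose $r>r_1$ and $s<0$. Let $s'=\max\{a,|s|\}<s_0$. The point $(-s'e,re)$ equals $z$ or lies in $\D(a,1)$. The point $(s'e,re)$ is in $H$ by Lemma \ref{hull}(v), since $(s_+(r)e,re)\in K$. So $z\in\D(s',r)\subset H$. Now $T_\ve z\in(1-\kappa\ve)\D(s',r)$, so $H$ contains the ball of radius $\kappa\ve\min\{a,r_1\}$ about $T_\ve z$.

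3. Suppose $r>r_1$ and $s=s_+(r)$. Write $T_\ve z+w=(p',r'e')$ with $r'>0$. For small $\ve$,
\[
\sigma(b)\le r-2\kappa\ve\le r'\le1-\kappa\ve/2,\qquad |p'-(1-\ve)se'|\le Cc_0\ve^{3/2}.
\]
The function $s_+$ is Lipschitz on $[\sigma(b),1]$. So $s_+(r')\ge(1-\ve/2)s$ once $\kappa$ is fixed small enough. The horizontal section of $H$ at $r'e'$ thus contains $(1-\ve/2)se'$. It also contains the section of $\D(a,1)$, an ellipsoid with smallest semi-axis $a\sqrt{1-r'^2}\ge a\sqrt{\kappa\ve/2}$. By convexity it contains the ball of radius $\frac\ve2a\sqrt{\kappa\ve/2}$ about $(1-\ve)se'$. This ball contains $p'$ if $c_0$ is small, and \eqref{margin} is proved.

4. Let $n=1$. Take $c_1=\frac14$, $c_2\le a/8$ and $\kappa=c_2a/8$. For $z=(p,\beta)\in H$, the point $(p',\beta')=T_\ve(S_\eta z+w)$ satisfies
\[
p'=(1-\ve)p-\tfrac\eta2(p-\beta)+o(\ve),\qquad\beta'=(1-\kappa\ve)\beta+\tfrac\eta2(p-\beta)+o(\ve).
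\]
Also $|\beta'|<1$, because $S_\eta z\in\D$ and $m=o(\ve)$. By \eqref{1D} and symmetry, it remains to show $p'<g(\beta')$.

If $p\le3a/4$, then $p'<a\le g(\beta')$. Let $p>3a/4$, so that $p'\le g(\beta)-a\ve/2$. If $\beta\le a/4$, then $\beta'\ge\beta$, and we are done. If $\beta>a/4$, use $|\beta'-\beta|\le2c_2\ve$ and the Lipschitz continuity of $g$ on $[a/8,1]$. For small $c_2$ they give $g(\beta')>g(\beta)-a\ve/2$.
\end{proof}

\section{Modified fluxes and relaxation}\label{sec:flux}

\subsection{A family of modified fluxes}
Mollification need not preserve $\cM$, so we attach a flux to every $N\in\cN$. For $0<\ve\le\ve_0$, with $m$ and $\eta$ as in Theorem \ref{room}, put
\[
\chi(N,\ve)=\min\Big\{1,\Big(\frac{2\dist(N,\cM)}m-1\Big)_+\Big\},\qquad\lambda=(1-\chi)(1-\ve)+\chi\,\frac a2.
\]
Let $\hat\sigma=\sigma$ on $[1,\infty)$. On $[\lambda,1]$, let the graph of $\hat\sigma$ be the broken line through
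\[
(\lambda,1-\kappa\ve),\qquad(1-\ve/2,1-\kappa\ve/2),\qquad(1,1).
\]
Let $\cA_{N,\ve}$ be the flux with graph $\Gamma_{N,\ve}=\Gamma((1-\eta)N,\hat\sigma)$.

\begin{lem}\label{family}
The following hold with constants independent of $N$ and $\ve$.
\begin{itemize}
\item[(i)] $\Gamma_{N,\ve}$ satisfies \eqref{mono} with $\delta=c\ve^{3/2}$.
\item[(ii)] $\cA_{N,\ve}(p)$ equals $A(p)$ for $|p|\ge1$, and is independent of $N$ for $|p|\ge1-\ve/2$. For $|p|<1$ we have $(p,\cA_{N,\ve}(p))\in U$.
\item[(iii)] The Hausdorff distance between $\Gamma_{N,\ve}$ and $\Gamma_{N',\ve'}$ is at most
\[
C\big(\|N-N'\|+|\ve-\ve'|+|\chi(N,\ve)-\chi(N',\ve')|\big).
\]
\item[(iv)] For $z\in H\cup E$, $\dist(z,\Gamma_{N,\ve})\le C(\ve+\ve^{-3/2}\|N-N_z\|)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) is Lemma \ref{graph}, and (iii) is read off from the definition. Since $\dist(z,\Gamma_{N_z,\ve})\le C\ve$, (iv) follows from (iii).

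Only the last claim of (ii) needs proof. If $\chi=1$, the part of the graph over $|p|\le\lambda$ lies in $(1-\kappa\ve)\D(a,1)\subset U$. If $\chi<1$, then $\dist(N,\cM)<m$. Hence $T_\ve\Gamma((1-\eta)N)\subset U$ by Theorem \ref{room}, and Lemma \ref{hull}(v) applies because $\lambda\le1-\ve$. The remaining points are $(se,(1-\kappa\ve')e)$ with $0<\ve'\le\ve$ and $0<s\le1-\ve'$. They are in $U$ because $T_{\ve'}(e,e)\in U$.
\end{proof}

\subsection{Large gradients do not enlarge the hull}

\begin{lem}\label{local}
Let $\zeta_j\in\cT$, and let $k_j:Y\to K\cup E$ be measurable and uniformly bounded. If $\bar z=(\bar p,\bar\beta)$ and $\bar z+\zeta_j-k_j\to0$ in $L^2(Y)$, then $\bar z\in H\cup E$.
\end{lem}

\begin{proof}
Suppose $|\bar p|>1$, and put $z_*=(\bar p,A(\bar p))$. Integration by parts gives $\int_YQ(\bar z+\zeta_j-z_*)=0$, so $\int_YQ(k_j-z_*)\to0$. By \eqref{outer} and the strict monotonicity of $A$ on $\{|p|\ge1\}$, the function $Q(\cdot-z_*)$ is positive on $(K\cup E)\setminus\{z_*\}$. Thus $k_j\to z_*$ in measure, and $\bar z=z_*\in E$.

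Suppose $|\bar p|\le1$. Take $\ve_j\to0$, and mollify the periodic extension of $y\mapsto N_{k_j(y)}$. By Lemma \ref{family}(iv) we obtain periodic Lipschitz maps $N_j$ with $d_j:=\dist(k_j,\Gamma_{N_j,\ve_j})\to0$ in $L^1(Y)$. Let $z_j$ be the pair (gradient, flux) of the cell solution for $\cA_{N_j(y),\ve_j}$ with mean gradient $\bar p$. Lemmas \ref{cell} and \ref{family}(ii) give $z_j\in\D$.

Again $\int_YQ(\bar z+\zeta_j-z_j)=0$, so $\int_YQ(k_j-z_j)\to0$. Monotonicity gives $Q(k_j-z_j)\ge-Cd_j$. Hence $Q(k_j-z_j)\to0$ in $L^1$. By \eqref{outer}, $\dist(k_j,K)\to0$ in measure, and so $\bar z\in H$.
\end{proof}

\subsection{Relaxation inside the hull}
The fields in the definition of $H$ may leave $H$ on a small set. We repair them by solving a cell problem.

\begin{thm}\label{relax}
For each $\tau>0$ there is $c_\tau>0$ with the following property. If $z\in U$ and $\dist(z,K)>\tau$, there are $\zeta=(D\varphi,\psi)\in\cT$ and $\Phi\in C_c^\infty(Y;\R^n)$ such that
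\[
z+\zeta\in U\mbox{ on }Y,\qquad\int_Y|D\varphi|^2\ge c_\tau,\qquad\varphi=\dv\Phi.
\]
\end{thm}

\begin{proof}
Write $z=(p,\beta)$. If $n=1$, the horizontal section of $U$ through $z$ is an interval whose endpoints lie in $K$. We take $\psi=0$ and $\Phi=\tau\Phi_0$, with a fixed $\Phi_0\ne0$ satisfying $|\Phi_0''|\le1$. Now let $n\ge2$.

1. Put $\vartheta=(1-\eta)/(1+\eta)$ and $L=\vartheta T_\ve$. Fix $\ve$ so small that $z'=L^{-1}z\in H$, $\dist(z',K)>\tau$ and $\vartheta(1-\ve)\ge\frac12$. Choose $\zeta_j=(D\varphi_j,\psi_j)\in\cT$ and measurable $k_j:Y\to K$ with $z'+\zeta_j-k_j\to0$ in $L^2$.

Since $K$ is a graph, a probability measure on $K$ under which $p$ has variance zero is a Dirac mass. By weak compactness, that variance is at least some $c'_\tau>0$ whenever the barycenter has distance at least $\tau$ from $K$. Hence $\liminf\int_Y|D\varphi_j|^2\ge c_\tau'$.

2. For $k\in H$ with coordinates $(\xi_k,\omega_k)$, define $\tilde N_k\in\cN$ by
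\[
\tilde N_k(\xi)=(1+\eta)^{-1}N_k\big((1+\eta)\xi+\eta\xi_k\big).
\]
Then $\|\tilde N_k-N_k\|\le3\eta=m/2$, so $\chi(\tilde N_k,\ve)=0$. Also $(1-\eta)\tilde N_k(\vartheta\xi_k)=\vartheta\omega_k$. Therefore $Lk\in\Gamma_{\tilde N_k,\ve}$.

Regard $3Y$ as a torus, and put $\zeta_j=0$, $k_j=z'$ outside $Y$. Mollifying $y\mapsto\tilde N_{k_j(y)}$, we get Lipschitz maps $N_j$ that equal $\tilde N_{z'}$ outside $\frac32Y$ and satisfy
\[
\dist(z+L\zeta_j,\Gamma_{N_j,\ve})\to0\quad\mbox{in }L^2(3Y).
\]
Let $z_j=z+(D\tilde\varphi_j,\tilde\psi_j)$ be the pair (gradient, flux) of the cell solution for $\cA_{N_j(y),\ve}$ with mean gradient $p$. It is continuous, and $|p|\le1-\ve/2$. By Lemmas \ref{cell} and \ref{family}, all $z_j$ take values in the compact set
\[
\{(p'',\cA_{N,\ve}(p'')):N\in\cN,\ |p''|\le1-\ve/2\}\subset U.
\]
Since $\int_{3Y}Q(z_j-z-L\zeta_j)=0$, inequality \eqref{mono} shows that $z_j-z-L\zeta_j\to0$ in $L^2(3Y)$.

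3. Outside $\frac32Y$ the flux is independent of $y$ and $j$. The interior H\"older estimate therefore gives $z_j\to z$ uniformly on $3Y\setminus2Y$. After subtracting constants, also $\tilde\varphi_j\to0$ uniformly there. Take $\phi\in C_c^\infty(\frac52Y)$ equal to $1$ on $2Y$, and use $\cR$ on $\frac52Y$ with an exponent $s>n$. The continuous, compactly supported field
\[
\big(D(\phi\tilde\varphi_j),\ \phi\tilde\psi_j-\cR(D\phi\cdot\tilde\psi_j)\big)
\]
has a divergence-free second component, and differs from $z_j-z$ by $o(1)$ uniformly. Fix $j$ large, mollify, and rescale to $Y$. This gives $\zeta=(D\varphi,\psi)\in\cT$ with $z+\zeta\in U$ and $\int_Y|D\varphi|^2\ge3^{-n}c_\tau'/8$.

Finally divide $Y$ into $2^n$ equal cubes. Place rescaled copies of $(\varphi(y),\psi(y))$ in half of them, and of $(-\varphi(-y),\psi(-y))$ in the others. The distribution of $\zeta$ is unchanged. The new $\varphi$ has mean zero, so it is the divergence of a field in $C_c^\infty(Y;\R^n)$.
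\end{proof}

\section{The subsolution and the admissible set}\label{sec:sub}

\subsection{The subsolution}
The following pair plays the role of the boundary function in \cite{KY3}.

\begin{thm}\label{sub}
Let $M>M_Z(u_0)$. There are $u^*\in W^{1,\infty}(\Omega_\infty)$ and $\beta^*\in L^\infty(\Omega_\infty;\R^n)$ with
\[
u_t^*=\dv\beta^*,\qquad\beta^*\cdot\n=0,\qquad u^*(\cdot,0)=u_0,\qquad\|u_t^*\|_{L^\infty}<M.
\]
The field $z^*=(Du^*,\beta^*)$ is continuous in $\Omega_\infty$. It lies in $U$ where $|Du^*|<1$, and in $E$ elsewhere.
\end{thm}

\begin{proof}
Choose $\beta_0$ with $z_0=(Du_0,\beta_0)\in H\cup E$, $\dv\beta_0=f_0$, $\beta_0\cdot\n=0$ and $\|f_0\|_{L^\infty}<M$. Put $N_*(x)=N_{z_0(x)}$.

1. We first define the flux. For $\bar\ve\le\ve_0$, to be fixed in Step 3, let
\[
\ve(t)=\bar\ve\min\{t,1\}^{16},\qquad t_j=2^{-j},\qquad I_j=[t_{j+1},t_j]\quad(j\ge0).
\]
Choose Lipschitz maps $N_j:\bar\Omega\to\cN$ whose $L^q(\Omega)$ distance from $N_*$ is at most $\ve(t_j)^3$. Let $N(x,t)$ equal $N_j(x)$ at $t=t_j$, be affine in $t$ on each $I_j$, and equal $N_0(x)$ for $t\ge1$. The flux
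\[
\cA(x,t,\cdot)=\cA_{N(x,t),\ve(t)}
\]
is regular for $t$ bounded away from zero.

Put $d_j=\|N_j-N_*\|+\|N_{j+1}-N_*\|$, a function of $x$. On $I_j$ we have $\dist(N,\cM)\le d_j$, $\|N_t\|\le2d_j/t_j$ and $\ve'/\ve\le32/t_j$. Hence $|\partial_t\chi(N,\ve)|\le Ct_j^{-1}\ve(t_j)^{-3/2}d_j$. By Lemma \ref{family}(iii), for $t\in I_j$ the graph of $\cA(x,t,\cdot)$ moves in the Hausdorff metric with speed at most $V_j(x)$, where
\begin{equation}\label{speed}
V_j=Ct_j^{-1}\big(\ve(t_j)+\ve(t_j)^{-3/2}d_j\big),\qquad\|V_j\|_{L^q(\Omega)}\le C\ve(t_j)/t_j.
\end{equation}
Here $C$ is independent of $j$ and $\bar\ve$. Put $V_{-1}=0$.

2. Next we adjust the datum. Let $u_0^k$ solve, with zero normal flux,
\[
u_0^k-\dv\cA(x,t_k,Du_0^k)=u_0-f_0.
\]
We have $\cA\cdot p\ge c|p|^2-C$ uniformly in $k$. Testing with $(\pm u_0^k-l)_+$ for $l\ge\|u_0-f_0\|_{L^\infty}$ gives $\|(\pm u_0^k-l)_+\|_{H^1}^2\le C|\{\pm u_0^k>l\}|$. So the $u_0^k$ are uniformly bounded by De Giorgi's iteration, and uniformly Lipschitz by Lemma \ref{lip}.

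Let $z_0^k$ be the pair (gradient, flux) of $u_0^k$. By monotonicity and Lemma \ref{family}(iv),
\[
\int_\Omega|u_0^k-u_0|^2=-\int_\Omega Q(z_0^k-z_0)\le C\int_\Omega\dist(z_0,\Gamma_{N_k,\ve(t_k)})\to0.
\]
Thus $u_0^k\to u_0$ uniformly, and $M_k:=\|\dv\cA(x,t_k,Du_0^k)\|_{L^\infty}\to\|f_0\|_{L^\infty}$.

3. Let $u^k$ solve $u_t=\dv\cA(x,\max\{t,t_k\},Du)$ with zero normal flux and datum $u_0^k$. Let $z^k$ be its pair (gradient, flux). For $0<h\le t_{k+1}$ put $v=(u^k(\cdot,t+h)-u^k(\cdot,t))/h$. The flux is independent of time up to $t_k$. Comparing $u^k$ with $u_0^k\pm M_kt$, and then with its time translate, we get $|v|\le M_k$ at $t=t_{k+1}$.

Let $t\in I_j$ with $0\le j\le k$. The graphs at times $t$ and $t+h$ are within $h(V_j+V_{j-1})$ of each other. By \eqref{mono}, the difference quotient $B$ of the flux satisfies
\[
B\cdot Dv\ge\delta_j|Dv|^2-\delta_j^{-1}(V_j+V_{j-1})^2,\qquad\delta_j=c\,\ve(t_j)^{3/2}.
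\]
By Lemma \ref{time} and \eqref{speed}, the supremum of $|v|$ grows during $I_j$ by at most
\[
C\delta_j^{-7/12}\ve(t_j)/t_j\le C\ve(t_j)^{1/8}/t_j=C\bar\ve^{1/8}t_j.
\]
It does not grow for $t\ge1$. Summing over $j$ and letting $h\to0$, we find $|u_t^k|\le M_k+C\bar\ve^{1/8}$. Fix $\bar\ve$ with $\|f_0\|_{L^\infty}+C\bar\ve^{1/8}<M$.

4. Lemma \ref{lip}, applied at a.e.\ time, bounds $Du^k$ uniformly, and the mean of $u^k$ is conserved. So a subsequence converges locally uniformly on $\bar\Omega\times[0,\infty)$ to some $u^*\in W^{1,\infty}(\Omega_\infty)$, with $u^*(\cdot,0)=u_0$ and $\|u_t^*\|_{L^\infty}<M$. If $t_k,t_l\le\tau$, then
\[
\int_\tau^\infty\!\!\int_\Omega Q(z^k-z^l)\le\frac12\int_\Omega|u^k-u^l|^2(\cdot,\tau).
\]
By \eqref{mono}, $z^k$ converges in $L^2(\Omega\times(\tau,T))$ for $0<\tau<T<\infty$. Hence the equation holds with $\beta^*=\cA(x,t,Du^*)$.

The elliptic estimate of Section \ref{sec:tools}, with $f=u^*_t$, makes $Du^*$ H\"older continuous in $x$, uniformly on compact subsets of $\Omega_\infty$. Since $u^*$ is Lipschitz in $t$, interpolation shows that $Du^*$ is locally H\"older continuous in $(x,t)$. Lemma \ref{family}(ii) gives the last assertion.
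\end{proof}

\subsection{The admissible set}
Fix a pair $(u^*,\beta^*)$ as in Theorem \ref{sub} and an integer $k\ge0$. Let
\[
G=G_k=\{(x,t)\in\Omega\times(k,k+1):|Du^*|<1\}.
\]
This open set is nonempty. Otherwise $\beta^*\cdot Du^*\ge1$ in the slab, and testing at a.e.\ fixed time with $(u^*-l)_+$ gives
\[
|\{u^*>l\}|\le M\big(\max_{\bar\Omega}u^*-l\big)\,|\{u^*>l\}|.
\]
This is false for $l$ slightly below the maximum.

Let $\cU$ be the set of functions $u=u^*+w$ with the following properties:
\begin{itemize}
\item $w$ is Lipschitz with compact support in $G$, and $\|u_t\|_{L^\infty}<M$;
\item $w_t=\dv B$ for some bounded $B$ with compact support in $G$;
\item outside a finite set, the \emph{associated field} $z=z^*+(Dw,B)$ is continuous on $G$ with values in $U$.
\end{itemize}
Then $u^*\in\cU$, and $\cU$ is bounded in $W^{1,\infty}$. It has no isolated points in the uniform norm. Indeed, we may add to $(w,B)$ a small multiple of $(\dv\Phi,\Phi_t)$, where $\Phi$ is smooth and supported in a closed ball of $G$ that avoids the finite set.

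\section{Oscillation in $\cU$: final step of the proofs}\label{sec:final}

\subsection{The perturbation property}

\begin{thm}\label{perturb}
Let $u\in\cU$ have associated field $z$. For $\tau>0$, let $G^\tau$ be the open set of non-exceptional points of $G$ at which $\dist(z,K)>\tau$. Then there are $\tilde u\in\cU$, arbitrarily close to $u$ in $L^\infty$, with
\[
\int_G|D\tilde u-Du|^2\ge\tfrac14c_\tau|G^\tau|.
\]
\end{thm}

\begin{proof}
For $X_0\in G^\tau$ take $\zeta=(D\varphi,\psi)$ and $\Phi$ from Theorem \ref{relax}, applied to $z(X_0)$. For $X$ in a small closed cube about $X_0$ and $y\in\bar Y$, the points $z(X)+\zeta(y)$ form a compact subset of $U$. By Vitali's theorem, finitely many disjoint such cubes in $G^\tau$ cover half of its measure.

Let $P\times I$ be one of them. Choose $h\in C_c^\infty(\operatorname{int}I;[0,1])$, positive exactly on an interval and equal to $1$ on half of $I$. Divide $P$ into cubes of side $\ell$ with centers $x_i$. In the $i$th cube put $\theta=\ell h(t)$ and $y=(x-x_i)/\theta$. Where $\theta>0$, add
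\[
\theta\varphi(y)\ \mbox{ to }w,\qquad\psi(y)+\partial_t\big(\theta^2\Phi(y)\big)\ \mbox{ to }B.
\]
The relation $w_t=\dv B$ persists, because $\dv_x(\theta^2\Phi(y))=\theta\varphi(y)$. Both $u$ and $u_t$ change by $O(\ell)$. The new field is $z+\zeta(y)+O(\ell^2)$. Its only new discontinuities are the points $(x_i,t)$ with $t\in\partial\{h>0\}$. So the new function belongs to $\cU$ for small $\ell$. The times at which $h=1$ contribute at least $\frac12c_\tau|P\times I|$ to the integral.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
It is clear that (c) implies (a).

1. Let $u$ be a $Z$-solution on $\Omega_T$, with $z=(Du,A(Du))$ and $M=\|u_t\|_{L^\infty}$. We show that $M_Z(u_0)\le M$. Choose times $t_j\to0$ at which the equation and the bounds hold, such that $z(\cdot,t_j)$ converges weakly* to some $z_0=(Du_0,\beta_0)$. Then $|\dv\beta_0|\le M$ and $\beta_0\cdot\n=0$.

Let $x_0$ be a Lebesgue point of $z_0$, and put $\bar z=z_0(x_0)$. Take $\rho_i\to0$, and then $j(i)$ so large that $k_i(y)=z(x_0+\rho_iy,t_{j(i)})$ converges weakly to $\bar z$ in $L^2(Y)$. We can write $k_i=\bar z+(D\varphi_i,\psi_i)$, where $\varphi_i\to0$ and $\dv\psi_i\to0$ uniformly.

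Let $\phi\in C_c^\infty(Y;[0,1])$, and use $\cR$ on a cube $P$ with $\operatorname{supp}\phi\subset P\subset\subset Y$. Since $\dv(\phi\psi_i)\to0$ weakly in $L^2$, Rellich's theorem gives $\cR\dv(\phi\psi_i)\to0$ in $L^2$. Mollifying $(D(\phi\varphi_i),\phi\psi_i-\cR\dv(\phi\psi_i))$, we get $\zeta_i\in\cT$ with
\[
\limsup_i\|\bar z+\zeta_i-k_i\|^2_{L^2}\le C|Y\cap\{\phi\ne1\}|.
\]
A diagonal sequence satisfies the hypotheses of Lemma \ref{local}, so $\bar z\in H\cup E$. Thus $M_Z(u_0)\le M$, and (a) implies (b).

2. Let $M>M_Z(u_0)$. We use the Baire-one argument of \cite{Ki,KY1}. Let $\X$ be the uniform closure of $\cU$. It is a complete metric space without isolated points, and its elements are uniformly Lipschitz. The map $D:\X\to L^2(G)$ is a pointwise limit of continuous maps, namely the mollified gradients. Its points of continuity therefore form a residual set, which is uncountable.

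Let $u$ be such a point, and let $u_j\in\cU$ tend to $u$, with associated fields $z_j=(Du_j,\beta_j)$. Given $\tau>0$, Theorem \ref{perturb} provides $\tilde u_j\in\cU$ that also tend to $u$. Both $Du_j$ and $D\tilde u_j$ converge to $Du$ in $L^2(G)$, so $|G\cap\{\dist(z_j,K)>\tau\}|\to0$. It follows that $|Du|\in Z\cap[0,1]$ a.e.\ in $G$, and that $\beta_j\to A(Du)$ in $L^2(G)$. In the rest of $\Omega\times(k,k+1)$ we have $z_j=z^*\in E$. Passing to the limit in $(u_j)_t=\dv\beta_j$, $\beta_j\cdot\n=0$, we see that $u$ satisfies the first two lines of \eqref{P} in this slab, with $|Du|\in Z$ and $|u_t|\le M$.

3. Each such $u$ equals $u^*$ outside $G_k$. Choosing one for every $k$ and gluing, we obtain uncountably many global $Z$-solutions. They all equal $u^*$ in $\cO=\{|Du^*|>1\}$, and have $|Du|\le1$ a.e.\ elsewhere. In $\cO$, the function $u^*$ solves $u_t=\dv A(Du)$ and has a locally H\"older continuous gradient. Interior Schauder theory \cite{LSU,Ln} gives the regularity in \eqref{classical}. Finally, if $x\in\Omega$ and $(x,0)\notin\partial\cO$, then $|Du^*|\le1$ near $(x,0)$, so $u_0$ is $1$-Lipschitz near $x$. This proves \eqref{classical}, and that (b) implies (c). \qed

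\subsection{Proof of Corollary \ref{cor}}
(i) Let $\tilde\sigma\in C^{1+\alpha}_{loc}([0,\infty))$ be linear near $0$ and satisfy
\[
\tilde\sigma'>0,\qquad\tilde\sigma>\sigma\mbox{ on }(0,1),\qquad\tilde\sigma=\sigma\mbox{ on }[1,\infty),\qquad\tilde\sigma(a/2)>\sigma(b).
\]
This is a modified profile in the sense of \cite{KY3}. Let $\tilde A$ be its flux. We check that $(se,re)\in U$ for $0\le s<1$ and $r=\tilde\sigma(s)$. For $s\le a/2$ the point is interior to $\D(a,1)$. Otherwise $\sigma(b)<r<1$ and $s<s_+(r)$. The horizontal sections at points $r'e'$ near $re$ then contain $s_+(r')e'$ and a fixed ball about $0$, and the claim follows by convexity.

So $\beta=\tilde A(Du_0)$, which is Lipschitz and tangent to $\partial\Omega$, verifies (b). In the $C^{2+\alpha}$ case, the Neumann problem for $u_t=\dv\tilde A(Du)$ has a solution $u^*$ that lies in $C^{2+\alpha,1+\alpha/2}(\bar\Omega_T)$ for all $T$ \cite[Theorem 13.24]{Ln}. By comparison and Lemma \ref{lip} it belongs to $W^{1,\infty}(\Omega_\infty)$. It satisfies the conclusions of Theorem \ref{sub} for large $M$, so Steps 2 and 3 above apply to it.

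(ii) Let $s=\max(Z\cap[0,s_0])$. The points $(se,\sigma(s)e)$ and $(se,e)$ are in $H$, and $\sigma(s)\le0$. By Lemma \ref{hull}(iii), $(p,0)\in H$ for $|p|\le s$. Take $\beta=0$.

(iii) Assume $0\in\Omega$, and let $u_0=2x_1+|x_1|^{1+\gamma}$ near $0$. There $|Du_0|>1$, which forces $\beta=A(Du_0)$. The divergence of this field is unbounded.

(iv) By \eqref{1D}, the two inequalities say exactly that $(u_0',\beta)\in H\cup E$. \qed

\subsection{Proof of Theorem \ref{phases}}\label{sec:non}
If $Z$ is mixing, apply Theorem \ref{main} and Corollary \ref{cor}(i). Suppose it is not. We no longer normalize $s_Z$ and $r_Z$.

1. If $r_Z=0$, then $Z$ misses $(0,s_0)$. A $Z$-solution then solves the monotone problem with profile $\max\{\sigma,0\}$, for which solutions are unique. If $u_0\in C_c^\infty(\Omega)$ and $0<\max|Du_0|<s_0$, the solution is $u\equiv u_0$. It is not a $Z$-solution.

2. Let $r_Z>0$. Since $Z$ has finitely many components, it misses an interval $(b_1,b_2)$ with $s_0<b_1<b_2$ and $b_2\ge s_Z$. Fix $l\in(b_1,b_2)$, and take $u_0\in C_c^\infty(\Omega)$ with $b_1<|Du_0|<l$ on a ball $B\subset\subset\Omega$. Suppose that $u$ is a $Z$-solution on $\Omega_T$, $T<\infty$, and put $z=(Du,A(Du))$.

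Let $r=\sigma(b_2)\ge r_Z$, and let $\hat\sigma=\max\{\sigma,r\}$ on $[b_1,\infty)$. Where $|Du|\le b_1$, the point $(Du/b_1,A(Du)/r)$ lies in $\D$. Let $(\xi_0,\omega_0)$ be its coordinates, and put $N(\xi)=\omega_0(1-|\xi-\xi_0|/|\omega_0|)_+$. Put $N=0$ where $\omega_0=0$ or $|Du|\ge b_2$. Then $N$ is a measurable $\cN$-valued function of $(x,t)$, and $z\in\Gamma(N,\hat\sigma)$ a.e.

Let $N_j$ be $1-1/j$ times the mollification of $N$ at scale $1/j$, and let $\hat\sigma_j(s)=\hat\sigma(s)+(s-b_1)/j$. By Lemma \ref{graph}, $\Gamma(N_j,\hat\sigma_j)$ is the graph of a regular flux. Moreover $d_j=\dist(z,\Gamma(N_j,\hat\sigma_j))\to0$ in $L^2(\Omega_T)$. Let $u_j$ solve \eqref{P} with this flux, and let $z_j=(Du_j,\beta_j)$ be its pair (gradient, flux). Then
\[
\frac12\int_\Omega|u_j-u|^2(\cdot,t)+\int_0^t\!\!\int_\Omega Q(z_j-z)=0.
\]
Uniformly in $j$, we have both $Q(z_j-z)\ge c|z_j|^2-C$ and $Q(z_j-z)\ge-C(1+|z_j|)d_j$. Hence $\int_0^t\!\int_\Omega|z_j|^2\le Ct$, and $u_j\to u$ in $C([0,T];L^2(\Omega))$.

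3. By difference quotients in $x$, the function $v=\partial_eu_j$ lies in $L^2(0,T;H^1_{loc})$ and satisfies $v_t=\dv\partial_e\beta_j$, $v(\cdot,0)=\partial_eu_0$. For $|p|>b_1$ the flux agrees with the gradient of a convex function of $p$, and this gradient has a Lipschitz constant $L$ independent of $j$. So $|\partial_e\beta_j|^2\le L\,\partial_e\beta_j\cdot Dv$ a.e.\ on $\{v>l\}$.

Let $\phi\in C_c^\infty(B)$ equal $1$ on a smaller ball $B'$. Testing with $\phi^2(v-l)_+$ gives
\[
\int\phi^2(v-l)_+^2(\cdot,t)\le2L\int_0^t\!\!\int|D\phi|^2(v-l)_+^2\le Ct.
\]
By weak lower semicontinuity the same bound $Ct$ holds for $\partial_eu$. Using finitely many directions $e$, we get $|B'\cap\{|Du(\cdot,t)|\ge b_2\}|\le Ct$.

Since $Z$ misses $(b_1,b_2)$ and $Du$ is bounded, $\int_{B'}(|Du(\cdot,t)|-b_1)_+\le Ct$ for a.e.\ $t$. As $t\to0$, $Du(\cdot,t)$ converges weakly to $Du_0$. Hence $|Du_0|\le b_1$ on $B'$, a contradiction. \qed

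\section{Further remarks}\label{sec:rem}

For $n\ge2$ we have no closed formula for $H_Z$. It depends only on $n$, $\sigma$ and $Z$, and Lemma \ref{hull} gives the explicit bounds $\D(a,r_Z)\subset H_Z\subset\D(s_Z,r_Z)$, where $a\in Z$ and $\sigma(a)=-r_Z$. Our proofs do not require $H_Z$ to be generated by laminates.

In Subsection \ref{sec:non}, the finiteness of the number of components served only to find a gap. For general closed $Z$ and $n\ge2$, one case therefore remains undecided: $[s_Z,\infty)\subset Z$, and $s_Z$ is a limit from the left both of $Z$ and of its complement.

When $n=1$, the hull for the phases of \textbf{Type II} has non-convex vertical sections, and the proof of Theorem \ref{select} does not apply. We do not know the exact class of data for that type. For $C^{2+\alpha}$ data, existence is given by \cite{KY3}.

\end{document}
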